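\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{quest}{Question}
\newtheorem*{rem}{Remark}

\newcommand{\Y}{\mathrm Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PS}{\mathcal P}
\newcommand{\NC}{\mathcal{NC}}

\begin{document}

\title{A short proof of the genericity of contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Yang proved that the non-contracting elements are growth-negligible for a proper action of a non-elementary group with a contracting element, and growth-tight if the action is statistically convex-cocompact. We give a short proof of both statements, starting from the definitions. Each element is conjugated so as to minimize a penalized length. A ping-pong between two Dirichlet half-spaces shows that the result is contracting or barrier-free, and the barrier-free elements are counted by two elementary estimates of Poincar\'e series.
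\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Main results on genericity}
An isometry is contracting if it behaves, along one orbit, like a loxodromic isometry of a hyperbolic space. Standard examples in other spaces are:
\begin{itemize}
\item rank-1 isometries of proper CAT(0) spaces \cite{BF};
\item pseudo-Anosov mapping classes acting on Teichm\"uller space \cite{Minsky}.
\end{itemize}
Let a group $G$ act by isometries on a geodesic metric space $(\Y,d)$ with basepoint $o$. Write $|g|=d(o,go)$ and $N(n)=\{g\in G:|g|\le n\}$. The action is \emph{proper} if every $N(n)$ is finite.

\begin{quest}
If $G$ contains one contracting element, how many elements of $N(n)$ can fail to be contracting?
\end{quest}

The \emph{critical exponent} and the \emph{Poincar\'e series} of a subset $A\subset G$ are
\[
\omega(A)=\limsup_{n\to\infty}\frac{\log\sharp(A\cap N(n))}{n},
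\qquad
\PS_A(s)=\sum_{a\in A}e^{-s|a|}.
\]
Put $\omega=\omega(G)$. The set $A$ is \emph{growth-tight} if $\omega(A)<\omega$. It is \emph{growth-negligible} if $e^{-\omega n}\,\sharp(A\cap N(n))\to0$, a condition which has content only when $\omega<\infty$. It is \emph{(exponentially) generic} if $\sharp(A\cap N(n))/\sharp N(n)$ tends to $1$ (exponentially fast).

Throughout, $G$ is \emph{non-elementary}, that is, not virtually cyclic. Statistically convex-cocompact (SCC) actions are defined in \S\ref{SSscc}. They include the proper cocompact actions and the action of a mapping class group on Teichm\"uller space \cite[Section 10]{ACT}. Our purpose is to give a simple proof of the following theorem of Yang \cite{Y20}.

\begin{mainthm}
Let a non-elementary group $G$ act properly on a geodesic metric space with a contracting element, and let $\NC$ be the set of non-contracting elements.
\begin{enumerate}
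\item The set $\NC$ is growth-negligible. More precisely, if $\omega<\infty$ then $\PS_{\NC}(\omega)<\infty$.
\item If the action is SCC, then $\NC$ is growth-tight, and the contracting elements are exponentially generic.
\end{enumerate}
\end{mainthm}

In particular, contracting elements are generic whenever $\sharp N(n)\asymp e^{\omega n}$.

The proof rests on three observations.

First, given $g$, choose $k$ to minimize $|k^{-1}gk|+\frac32|k|$, and put $h=k^{-1}gk$. Then $|h|+\frac32|k|\le|g|$. This inequality involves no geometry, and it is enough to reduce the count of the elements $g$ to the count of the elements $h$.

Second, suppose that the first half of $[o,ho]$ follows the axis of a fixed contracting element for a long time. Look at the two Dirichlet half-spaces, consisting of the points at least as close to $ho$, respectively to $h^{-1}o$, as to $o$. Either this piece of axis separates them, and $h$ is contracting by ping-pong, or a further conjugation beats the minimum.

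Third, the elements whose geodesics follow no such axis for long have a Poincar\'e series that converges at $\omega$. For an SCC action, the smallness of its tail and continuity in $s$ give convergence below $\omega$.

\subsection{Conjugacy classes of non-contracting elements}
The second main result of \cite{Y20} comes with the same proof.

\begin{cor}\label{ConjCor}
If the action in the Main Theorem is SCC, then the number of conjugacy classes of non-contracting elements that meet $N(n)$ is $O(e^{sn})$ for some $s<\omega$.
\end{cor}

\subsection{Related works}
Genericity in counting measure was proved by Maher \cite{Maher} for the Teichm\"uller metric, and by Gekhtman, Taylor and Tiozzo \cite{GTT} for non-elementary actions of hyperbolic groups on hyperbolic spaces. For random walks, see Sisto \cite{Sisto}.

The plan of conjugating non-contracting elements into a barrier-free set, and then counting, is Yang's. In \cite{Y20}, which we cite in its arXiv version, the representative is obtained from the theory of admissible paths. The conjugator is controlled by an almost geodesic decomposition, proved in the quasi-tree of spaces of Bestvina, Bromberg and Fujiwara \cite{BBF}. The count is quoted from \cite[Theorem C]{Y19}, which depends on an extension lemma and a critical gap criterion. Gekhtman and Yang \cite{GY} refine the theorem, using it as an input. For word metrics, Chawla, Choi and Tiozzo \cite{CCT} give a counting argument by insertion of aligned segments. Choi \cite{Choi} proves genericity of Morse elements in all finitely generated acylindrically hyperbolic groups, and Ding and Yang \cite{DY} prove exponential genericity there by means of projection complexes. These word-metric results do not cover general proper actions.

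The proof below quotes no result from these papers. It uses no admissible paths, projection complexes, maximal elementary subgroups or independent contracting elements. Several of its ideas do have antecedents.
\begin{itemize}
\item Lemma \ref{Height} is a normalized form of the bounded geodesic image property; see \cite{ACT,CCT}.
\item Lemma \ref{PingPong} is close to the characterization of contracting isometries by the skewering of ball-separated curtains \cite[Section 6]{PZ}. The Dirichlet half-spaces play the part of Ford's isometric circles.
\item An alternative between contraction and shortening by conjugation also appears in \cite{Y20,DY}.
\item Proposition \ref{Count} is a variant of \cite[Theorem C]{Y19}. Our proof of its first part is a discrete version of Sullivan's shadow argument \cite{Sullivan} (see also Coulon \cite{Coulon}), with an overlap bound in the style of Behrstock's inequality \cite{Beh}. The second part cuts geodesics at their returns to the orbit, as in \cite{ACT,Y19}, and sums a geometric series, as in \cite{DPPS}.
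\end{itemize}
The simplification comes from the penalized minimization, the Dirichlet argument, and the direct passage from convergence to a gap. We do not treat \cite[Theorem 4.1]{Y20}, on arbitrary conjugates of barrier-free elements, which is used there for some further applications.

The paper is organized as follows. In \S\ref{Sprelim} we attach a height function to a contracting element and give a criterion for contraction. The geometric step is in \S\ref{Sconj}. In \S\ref{Sgeneric} we deduce the Main Theorem from two counting statements, which are proved in \S\ref{Sbarrier} and \S\ref{Sballs}.

\section{Preliminary}\label{Sprelim}

\subsection{Notations and conventions}
The action is always proper. Balls $B(y,R)$ are closed, $|z|=d(o,z)$ for $z\in\Y$, and $[z,w]$ is any geodesic from $z$ to $w$. We use repeatedly that
\begin{equation}\label{Near}
[z,w]\cap B(y,R)\neq\emptyset\quad\Longrightarrow\quad d(z,y)+d(y,w)\le d(z,w)+2R.
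\end{equation}
The series $\PS_A(s)$ is finite and continuous for $s>\omega(A)$. Conversely, if $s>0$ and $\PS_A(s)<\infty$, then dominated convergence gives
\begin{equation}\label{LittleO}
e^{-sn}\,\sharp(A\cap N(n))=\sum_{a\in A\cap N(n)}e^{-s|a|}e^{-s(n-|a|)}\longrightarrow0 .
\end{equation}

\subsection{Contracting elements}
A set $X\subset\Y$ is \emph{$C$-contracting} if, for every geodesic $\gamma$ with $d(\gamma,X)\ge C$, the nearest-point projection of $\gamma$ to $X$ has diameter at most $C$. An element $h$ is \emph{contracting} if $n\mapsto h^no$ is a quasi-isometric embedding of $\Z$ whose image is $C$-contracting for some $C$.

The existence of a contracting element is used only through the next lemma.

\begin{lem}[Height function]\label{Height}
There are $f\in G$, $C\ge1$ and $t:\Y\to\Z$ such that, for all $z,w\in\Y$:
\begin{enumerate}
\item[(H1)] $t(o)=0$ and $t(fz)=t(z)+1$;
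\item[(H2)] if an integer $i$ lies strictly between $t(z)$ and $t(w)$, then every geodesic from $z$ to $w$ meets $B(f^io,C)$;
\item[(H3)] $d(z,w)\ge10C\,(|t(z)-t(w)|-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_0$ be a contracting element whose orbit $X=\langle f_0\rangle o$ is $C_0$-contracting. Let $\tau(z)$ be the least integer such that $f_0^{\tau(z)}o$ is a point of $X$ nearest to $z$. Choose $K$ so that $|f_0^j|\le2C_0+3$ implies $|j|\le K$, and put $C=C_0+1+K|f_0|$. Take an integer $P>2K$ so large that $f=f_0^P$ satisfies $|f^i|\ge12C|i|$ for all $i$. Set $t=\lfloor\tau/P+1/2\rfloor$. Then (H1) holds.

For (H2), suppose $t(z)<i<t(w)$, so that $\tau(z)<iP-K$ and $\tau(w)>iP+K$. Subdivide $[z,w]$ into steps of length at most $1$, and delete the interior subdivision points at distance more than $C_0+1$ from $X$. The segment between two consecutive remaining points either stays at distance at least $C_0$ from $X$, or has length at most $1$ and both ends within $C_0+1$ of $X$. In both cases the projections of its ends are at most $2C_0+3$ apart, so $\tau$ changes by at most $K$. Hence some remaining point $q$ has $|\tau(q)-iP|\le K$. It is neither $z$ nor $w$, so $d(q,X)\le C_0+1$, and therefore $d(q,f^io)\le C$.

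For (H3), we may assume $k=|t(z)-t(w)|\ge3$. By (H2), $[z,w]$ passes within $C$ of two points $f^io$, $f^jo$ with $|i-j|=k-2$. Thus $d(z,w)\ge12C(k-2)-2C\ge10C(k-2)$.
\end{proof}

Fix $f,C,t$ from now on. For $u\in G$ put $t_u(z)=t(u^{-1}z)$. This function satisfies (H2) and (H3), with $uf^io$ in place of $f^io$. Define
\[
\rho(z,w)=\sup_{u\in G}|t_u(z)-t_u(w)|.
\]
This is a $G$-invariant pseudometric on $\Y$, and $\rho\le d+2$ by (H3). It measures the longest stretch along which $[z,w]$ follows a translate of $\langle f\rangle o$. Our versions of the \emph{barrier-free} sets of \cite{Y19} are
\begin{align*}
\mathcal V_L&=\{g\in G:\rho(o,go)\le L\}\qquad(L\in\mathbb N),\\
\mathcal A&=\{g\in G:\text{some geodesic }[o,go]\text{ has $\rho$-diameter at most }36\}.
\end{align*}
Note that $\mathcal A\subset\mathcal V_{36}$.

\subsection{A criterion for contraction}

\begin{defn}
An element $h\in G$ \emph{has a bottleneck} if there are a set $H\subset\Y$ with $hH\subsetneq H$ and a bounded set that meets every geodesic from $\Y\setminus H$ to $hH$.
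\end{defn}

This property is invariant under conjugation. It is also invariant under inversion: replace $H$ by $\Y\setminus hH$.

\begin{lem}\label{PingPong}
An element with a bottleneck is contracting.
\end{lem}

\begin{proof}
Pick $x\in H\setminus hH$, and take $R\ge|x|$ such that $B(o,R)$ contains the bounded set. The sets $H_i=h^iH$ decrease, and $h^jx\in H_i$ if and only if $j\ge i$. So $h$ has infinite order, and by properness $|h^k|>6R$ for some $k\ge1$. By translation,
\begin{equation}\label{Gate}
z\notin H_i,\quad w\in H_{i+1}\quad\Longrightarrow\quad[z,w]\cap B(h^io,R)\ne\emptyset.
\end{equation}
For $a,b\ge1$, apply \eqref{Gate} and \eqref{Near} with $i=0$, $z=h^{-a}x$ and $w=h^bx$. As $|x|\le R$, we get $|h^{a+b}|\ge|h^a|+|h^b|-6R$. Hence $|h^{kn}|\ge n(|h^k|-6R)$ for $n\ge1$, and $n\mapsto h^no$ is a quasi-isometric embedding.

Let $h^mo$ be a point of $\langle h\rangle o$ nearest to $z$. We claim that $z\in H_{m-k}\setminus H_{m+k+1}$. Otherwise \eqref{Gate} shows that $[z,h^mx]$ meets $B(h^io,R)$ for $i=m-k$ or $i=m+k$. Then \eqref{Near} gives
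\[
d(z,h^mo)\ge d(z,h^io)+|h^k|-4R>d(z,h^io),
\]
which is absurd.

Now suppose that $z$ and $w$ have nearest points $h^mo$ and $h^{m'}o$ with $m'-m\ge2k+2$. By the claim, $z\notin H_{m+k+1}$ and $w\in H_{m+k+2}$, so $[z,w]$ comes within $R$ of $\langle h\rangle o$. Thus a geodesic at distance more than $R$ from $\langle h\rangle o$ has a projection of diameter at most $(2k+1)|h|$.
\end{proof}

\subsection{Statistically convex-cocompact actions}\label{SSscc}
For $0<M_1\le M_2$, let $\mathcal O_{M_1,M_2}$ be the set of $g\in G$ for which some geodesic from $B(o,M_2)$ to $B(go,M_2)$ has all its interior points at distance more than $M_1$ from $Go$. Following \cite{Y19}, a proper action is \emph{SCC} if $\omega(\mathcal O_{M_1,M_2})<\omega$ for some $M_1,M_2$. Since $\mathcal O_{M_2,M_2}\subset\mathcal O_{M_1,M_2}$, we may then take $M_1=M_2=M$.

\section{Conjugacy representatives of non-contracting elements}\label{Sconj}

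Call $h\in G$ \emph{reduced} if
\[
|h|\le|v^{-1}hv|+\tfrac32|v|\qquad\text{for all }v\in G.
\]
The inverse of a reduced element is reduced.

\begin{lem}\label{Reduce}
Every $g\in G$ can be written as $khk^{-1}$, with $h$ reduced and $|h|+\frac32|k|\le|g|$.
\end{lem}

\begin{proof}
By properness, some $k$ minimizes $|k^{-1}gk|+\frac32|k|$. Put $h=k^{-1}gk$. Comparing $k$ with $1$ gives the inequality. Comparing $k$ with $kv$, and using $|kv|\le|k|+|v|$, shows that $h$ is reduced.
\end{proof}

The next proposition is the geometric core of the proof.

\begin{prop}\label{Core}
A reduced element with no bottleneck belongs to $\mathcal A$.
\end{prop}

\begin{proof}
Let $h$ be such an element and let $\gamma=[o,ho]$. It suffices to show that $\rho(o,m)\le9$ for every point $m$ in the first half of $\gamma$. Indeed, the same statement for $h^{-1}$ gives $\rho(ho,m)\le9$ on the second half, so each half has $\rho$-diameter at most $18$.

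Suppose instead that $m\in\gamma$ has $r:=|m|\le|h|/2$ and $|t_u(m)-t_u(o)|\ge10$ for some $u\in G$. Multiplying $u$ on the right by a power of $f$, we may assume $t_u(o)=0$. Replacing $(t,f)$ by $(-t,f^{-1})$ affects neither (H1)--(H3) nor $\rho$, so we may also assume $t_u(m)\ge10$.

Put $y_i=uf^io$, so that $t_u(y_i)=i$. For $3\le i\le7$, the point $y_i$ is within $C$ of $[o,m]$ by (H2), and at least $10C$ from both $o$ and $m$ by (H3). So \eqref{Near} gives
\begin{equation}\label{Deep}
10C\le|y_i|\le r-8C\qquad(3\le i\le7).
\end{equation}
Together with (H2), this has the following consequence.
\begin{itemize}
\item[$(\ast)$] If some geodesic $[z,w]$ stays at distance at least $r$ from $o$, then none of $3,\dots,7$ lies strictly between $t_u(z)$ and $t_u(w)$.
\end{itemize}
Consider the Dirichlet half-spaces
\[
D_\pm=\{z\in\Y:d(z,h^{\pm1}o)\le|z|\}.
\]
If $z\in D_\pm$ and $q\in[z,h^{\pm1}o]$, then $d(q,h^{\pm1}o)\le|z|-d(z,q)\le|q|$, whence $|q|\ge|h|/2\ge r$. So $(\ast)$ applies to $[z,h^{\pm1}o]$. It also applies to the part of $\gamma$ from $m$ to $ho$. From $t_u(m)\ge10$ we obtain first $t_u(ho)\ge7$, and then
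\begin{equation}\label{Plus}
t_u\ge6\quad\text{on }D_+.
\end{equation}

\textbf{Case 1: $t_u(h^{-1}o)\le3$.} By $(\ast)$, we have $t_u\le4$ on $D_-$. So $D_-$ and $D_+$ are disjoint, and by (H2) every geodesic between them meets $B(y_5,C)$. Put $H=\Y\setminus D_-$. Then
\[
hH=\{z:d(z,ho)<|z|\}\subset D_+\subset H,
\]
and $o\in H\setminus hH$ because $|h|>0$. Thus $h$ has a bottleneck, contrary to hypothesis.

\textbf{Case 2: $t_u(h^{-1}o)\ge4$.} Put $v=uf^3$ and $y=vo=y_3$. By (H2), $[o,h^{-1}o]$ meets $B(y,C)$, so
\[
|hy|=d(y,h^{-1}o)\le|h|-|y|+2C.
\]
On the other hand, $|y|\le|h|/2$ by \eqref{Deep}, so $d(hy,ho)=|y|\le|h|-|y|\le|hy|$. That is, $hy\in D_+$. By \eqref{Plus} and (H2), $[o,hy]$ also meets $B(y,C)$. Therefore
\[
|v^{-1}hv|=d(y,hy)\le|hy|-|y|+2C\le|h|-2|v|+4C.
\]
Since $|v|\ge10C$, the right-hand side is less than $|h|-\frac32|v|$. Thus $h$ is not reduced, again contrary to hypothesis.
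\end{proof}

\begin{rem}
The weight $\frac32$ is less than $2$ because the conjugation in Case 2 saves about $2|v|$. It is greater than $1$ so that the sum over conjugators in the next section converges.
\end{rem}

\section{Genericity of contracting elements}\label{Sgeneric}

We need two counting statements. They are proved in \S\ref{Sbarrier} and \S\ref{Sballs} respectively.

\begin{prop}\label{Count}
\leavevmode
\begin{enumerate}
\item If $\omega<\infty$, then $\PS_{\mathcal V_L}(\omega)<\infty$ for every $L$.
\item If the action is SCC, then $\omega<\infty$ and $\PS_{\mathcal A}(s)<\infty$ for some $s<\omega$.
\end{enumerate}
\end{prop}

\begin{lem}\label{Balls}
We have $\omega>0$, and $\frac1n\log\sharp N(n)\to\omega$ as $n\to\infty$.
\end{lem}

\begin{proof}[Proof of the Main Theorem and of Corollary \ref{ConjCor}]
Let $\mathcal E$ be the set of elements with no bottleneck. It is invariant under conjugation, and it contains $\NC$ by Lemma \ref{PingPong}. By Lemma \ref{Reduce} and Proposition \ref{Core}, each $g\in\mathcal E$ equals $khk^{-1}$ for some $k\in G$ and $h\in\mathcal A$ with $|g|\ge\frac32|k|+|h|$. Hence, for $s\ge0$,
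\[
\PS_{\NC}(s)\le\PS_{\mathcal E}(s)\le\PS_G(\tfrac32s)\,\PS_{\mathcal A}(s).
\]
The factor $\PS_G(\frac32s)$ is finite for $s>\frac23\omega$.

Suppose $\omega<\infty$. Since $\omega>0$ and $\mathcal A\subset\mathcal V_{36}$, both factors are finite at $s=\omega$. With \eqref{LittleO}, this proves (1).

Suppose the action is SCC. Then both factors are finite at some $s\in(\frac23\omega,\omega)$, so $\sharp(\mathcal E\cap N(n))=O(e^{sn})$ by \eqref{LittleO}. In particular $\NC$ is growth-tight. By Lemma \ref{Balls}, its proportion in $N(n)$ decays exponentially, which proves (2). The corollary follows because the conjugacy class of a non-contracting element is contained in $\mathcal E$.
\end{proof}

\section{Growth of barrier-free sets}\label{Sbarrier}

\subsection{Proper actions}
We show that the elements of $\mathcal V_L$ cast large shadows in $G$ with bounded overlap.

\begin{proof}[Proof of Proposition \ref{Count}(1)]
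Put $n=2L+2$, and for $a\in\mathcal V_L$ let
\[
\Omega_a=\{p\in G:|t_a(po)|\ge n\}.
\]
Send $g\in G$ to $af^ng$ if $t(go)\ge0$, and to $af^{-n}g$ otherwise. By (H1), this is an injection of $G$ into $\Omega_a$. So for $s\ge0$,
\begin{equation}\label{Shadow}
\PS_{\Omega_a}(s)\ge e^{-s|f^n|}\,e^{-s|a|}\,\PS_G(s).
\end{equation}

Suppose $p\in\Omega_a\cap\Omega_b$ with $a,b\in\mathcal V_L$. Since $t_a(ao)=0$, we have $|t_a(bo)|\le\rho(ao,bo)\le2L$. Hence one of $\pm(2L+1)$ lies strictly between $t_a(bo)$ and $t_a(po)$. By (H2), $[bo,po]$ passes within $R=C+|f^{2L+1}|$ of $ao$, so
\[
d(bo,ao)+d(ao,po)\le d(bo,po)+2R.
\]
Adding the same inequality with $a$ and $b$ exchanged gives $d(ao,bo)\le2R$. Thus each $p$ lies in at most $\sharp N(2R)$ of the sets $\Omega_a$.

Summing \eqref{Shadow} over $a\in\mathcal V_L$ now gives
\[
e^{-s|f^n|}\,\PS_{\mathcal V_L}(s)\,\PS_G(s)\le\sharp N(2R)\,\PS_G(s).
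\]
For $s>\omega$ we may cancel $\PS_G(s)$. Letting $s$ decrease to $\omega$, we obtain $\PS_{\mathcal V_L}(\omega)\le e^{\omega|f^n|}\,\sharp N(2R)$.
\end{proof}

\subsection{SCC actions}
We cut geodesics into long pieces and apply the first part to the pieces.

\begin{proof}[Proof of Proposition \ref{Count}(2)]
Put $\mathcal O=\mathcal O_{M,M}\cup\{1\}$. By the SCC hypothesis and $\omega>0$, we have $\omega(\mathcal O)<\omega$. For $\ell>0$ let
\[
W_\ell=\{b\in N(\ell+2M)\cdot\mathcal O:|b|\ge\ell-2M\}.
\]
This set lies in finitely many translates of $\mathcal O$, so $\omega(W_\ell)\le\omega(\mathcal O)$.

Let $g\in G$, and let $\gamma:[0,|g|]\to\Y$ be a geodesic from $o$ to $go$. The set $T=\{r:d(\gamma(r),Go)\le M\}$ is compact and contains $0$ and $|g|$. Put $r_0=0$. As long as $r_{i-1}+\ell\le|g|$, let $r_i$ be the least element of $T$ with $r_i\ge r_{i-1}+\ell$. The process ends at some $r_k>|g|-\ell$. Choose $g_i\in G$ with $g_0=1$ and $d(g_io,\gamma(r_i))\le M$, and put $b_i=g_{i-1}^{-1}g_i$. Then
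\begin{equation}\label{Cut}
g\in b_1\cdots b_k\,N(\ell+M),\qquad|g|\ge\sum_{i=1}^k(|b_i|-2M).
\end{equation}

Each $b_i$ lies in $W_\ell$. The bound $|b_i|\ge\ell-2M$ is clear. Let $r'$ be the greatest element of $T$ with $r'\le r_{i-1}+\ell$. Choose $g'\in G$ with $d(g'o,\gamma(r'))\le M$, taking $g'=g_i$ if $r'=r_i$. Then $g_{i-1}^{-1}g'\in N(\ell+2M)$, and $g'^{-1}g_i\in\mathcal O$ because $T$ misses the interval $(r',r_i)$.

It follows from \eqref{Cut} that, if every element of a set $S$ can be cut into pieces $b_i$ belonging to $W\subset W_\ell$, then for $s\ge0$
\begin{equation}\label{Geometric}
\PS_S(s)\le\sharp N(\ell+M)\sum_{k\ge0}\bigl(e^{2Ms}\,\PS_W(s)\bigr)^k.
\end{equation}

First take $S=G$, $\ell=4M+1$ and $W=W_\ell$. Every $b\in W$ has $|b|\ge2M+1$, and $\omega(W)<\infty$. So $e^{2Ms}\PS_W(s)\to0$ as $s\to\infty$, and \eqref{Geometric} shows that $\omega<\infty$.

Now take $S=\mathcal A$, and cut geodesics of $\rho$-diameter at most $36$. Since $\rho\le d+2$, the pieces satisfy
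\[
\rho(o,b_io)=\rho(g_{i-1}o,g_io)\le36+2(M+2).
\]
So we may take $W=W_\ell\cap\mathcal V_L$, where $L=\lceil2M+40\rceil$ does not depend on $\ell$. By part (1), $\PS_W(\omega)$ is bounded by the tail $|b|\ge\ell-2M$ of the convergent series $\PS_{\mathcal V_L}(\omega)$. Fix $\ell$ so large that
\[
e^{2M\omega}\,\PS_W(\omega)<1.
\]
As $\omega(W)<\omega$, the function $\PS_W$ is finite and continuous near $\omega$. Hence $e^{2Ms}\PS_W(s)<1$ for some $s\in(0,\omega)$, and $\PS_{\mathcal A}(s)<\infty$ by \eqref{Geometric}.
\end{proof}

\section{Growth of balls}\label{Sballs}

Both assertions of Lemma \ref{Balls} are known; see \cite{Y19}. For completeness we derive them from Lemma \ref{Height}.

\begin{proof}[Proof that $\omega>0$]
Let $U_n=\{z:t(z)\ge n\}$. Suppose that, for some $a\in G$ and $n\ge1$, we have $|t(az)|\le n$ for all $z\in U_n$. Then $f^{2n}a$ and $f^{4n+1}a$ map the nonempty set $U_n$ to disjoint subsets of $U_n$. The $2^k$ positive words of length $k$ in these two elements are therefore distinct, and $\omega>0$.

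Suppose there is no such pair. Given $a\in G$, there is then for every $n$ a point $z_n$ with $t(z_n)\ge n$ and $|t_a(z_n)|>n$. By (H2), a geodesic $[o,z_n]$ passes within $C$ of $f^io$ for $0<i<n$. It also passes within $C$ of $af^jo$ for every $j$ strictly between $t_a(o)$ and $t_a(z_n)$. As $j$ runs through this range, $|af^j|$ changes by at most $|f|$ at each step. Its first value is bounded independently of $n$, and its last value tends to infinity with $n$. So for each large $i$ we can choose $n>i$ and such a $j$ with $\bigl||af^j|-|f^i|\bigr|\le|f|$. Both $af^jo$ and $f^io$ are within $C$ of one geodesic issuing from $o$, so $d(af^jo,f^io)\le|f|+4C$.

Thus every coset $a\langle f\rangle$ meets $f^iN(|f|+4C)$ for all large $i$. There are then at most $\sharp N(|f|+4C)$ cosets, so $G$ is virtually cyclic, a contradiction.
\end{proof}

\begin{proof}[Proof that the limit exists]
Let $n\ge1$ and $m\ge0$. Given $a\in N(n)$ and $g\in N(m)$, use (H1) to choose the sign in $p=af^{\pm2}g$ so that $|t_a(po)-t_a(o)|\ge2$. By (H2), every geodesic $[o,po]$ passes within $C$ of $af^jo$, where $j$ is one of $t_a(o)\pm1$. By (H3), $|j|\le n+3$, so $|af^j|\le n+(n+3)|f|$.

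Now fix $p$ and a geodesic $[o,po]$. The point $af^jo$ lies within $C$ of an initial segment of length $O(n)$, so by properness there are $O(n)$ possibilities for $af^j$. There are $O(n)$ possibilities for $j$, and two for the sign. These data determine $a$ and $g$. Hence, for a constant $\kappa$ independent of $m$ and $n$,
\[
\sharp N(n)\,\sharp N(m)\le\kappa n^2\,\sharp N(m+n+|f^2|).
\]
Iterating in $m$ gives
\[
\liminf_{m\to\infty}\frac{\log\sharp N(m)}{m}\ge\frac{\log\sharp N(n)-\log(\kappa n^2)}{n+|f^2|}.
\]
The upper limit of the right-hand side as $n\to\infty$ is $\omega$.
\end{proof}

\end{document}
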